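\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}

\title{Testing the Number of Spikes:\\ the Sharp Resolution Limit of Super-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines the signal-to-noise ratio needed to tell $k$ spikes from fewer than $k$, when the spikes are $\Delta$ apart and their Fourier coefficients are observed in noise up to a cut-off $f$. For every $2\le k\le f$ and every $\Delta$ below the Rayleigh length $2\pi/f$, the distance between the two hypotheses is
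\[
\exp\Big(-\int_{f-k+1}^{f+k-1}\log\cot\frac{\xi\Delta}{8}\dd\xi\Big)
\]
times the minimal amplitude, up to a factor polynomial in $k$. Earlier upper and lower bounds differ by a factor exponential in $k$. When $k\le f^{2/3}$, the resolution limit is therefore $(8/f)\arctan(\mathrm{SNR}^{-1/(2k-2)})$ to first order for large $k$. Equispaced positive spikes are least favourable, and a singular value test calibrated by the Rice formula reaches the limit. The same integral governs the localization of the spikes. As a byproduct, we obtain the worst-case smallest singular value of Vandermonde matrices with separated nodes on the circle, and the exponential rate of the condition number of rectangular contiguous Fourier submatrices.
\end{abstract}

\noindent{\small\textbf{Keywords:} Hypothesis Testing, Super-Resolution, Resolution limit, Vandermonde matrix, Logarithmic potential.}

\section{Introduction}

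\subsection{From spike detection to spike counting}

In Super-Resolution, one observes in noise the Fourier coefficients of order at most $f$ of an atomic measure on $[0,2\pi)$. Aza\"is, De Castro and Mourareau \cite{ADM} used the Rice method to build exact tests of the hypothesis that this measure is zero, see also \cite{TLT,ADD}. Such tests decide whether something is there. To resolve the object, one must then decide whether it consists of $k$ spikes or of fewer. The null hypothesis is now composite, since its $k-1$ spikes have arbitrary locations and amplitudes and may be arranged to imitate the alternative.

Assume that the $k$ spikes are at least $\Delta$ apart, with amplitudes at least $m$, and that the noise level is $\sigma$. Above the Rayleigh length $2\pi/f$ the problem is well conditioned, and below it the conditioning may be exponentially bad \cite{Moitra}. Super-Resolution in the strict sense takes place in this second range, where two questions arise.
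\begin{itemize}
\item {\it Given the signal-to-noise ratio $m/\sigma$, how close can $k$ spikes be before no test can count them?}
\item {\it Which configuration is the hardest, and does a practical test with a guaranteed level reach the limit?}
\end{itemize}
We prove that the critical value of $\log(m/\sigma)$ is
\begin{equation}\label{eq:I}
\cI:=\int_{f-k+1}^{f+k-1}\log\cot\frac{\xi\Delta}{8}\dd\xi ,
\end{equation}
with an error $O(\log k+\log\log(2f+1))$, uniformly in $2\le k\le f$ and $0<\Delta<2\pi/f$. For $k\le f^{2/3}$, this relation can be solved for $\Delta$ and gives the resolution limit
\begin{equation}\label{eq:law}
\Delta^\star\simeq\frac8f\,\arctan\Big[\Big(\frac\sigma m\Big)^{\frac1{2k-2}}\Big],
\end{equation}
see Corollary~\ref{cor:limit}. The right-hand side tends to the Rayleigh length when $\log(m/\sigma)=o(k)$, and it becomes a power law when $\log(m/\sigma)\gg k$.

\subsection{A comparative study}

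The trade-off between noise and resolution was first studied on a grid by Donoho \cite{Donoho}, and then by Demanet and Nguyen \cite{DN}. Off the grid, Batenkov, Goldman and Yomdin \cite{BGY} found the minimax localization error for clusters, with constants depending on $k$. For counting, Liu and Zhang \cite{LZ} placed the resolution limit between two different constant multiples of $f^{-1}(\sigma/m)^{1/(2k-2)}$. Related lower bounds on Vandermonde matrices are given in \cite{LL,KN,BG}. These works identify the power of $f\Delta$. In terms of the signal-to-noise ratio, their necessary and sufficient conditions differ by a factor at least exponential in $k$. Formula \eqref{eq:I} shows that no bound of the form $(cf\Delta)^{2k-2}$ can close this gap, whatever the constant $c$. Sharp resolution limits are known for two sources \cite{KMW,LA,HLW}.

Sharp exponential rates are also known for two linear problems. For equispaced nodes and continuous observations, they follow from Slepian's asymptotics of the prolate matrix \cite{Slepian}, whose relevance to Super-Resolution was pointed out in \cite{CFG}. For contiguous submatrices of the discrete Fourier matrix, Barnett \cite{Barnett} proved exponential lower bounds on the condition number, and Shah and Urschel \cite{SU} found the rate in the square case by means of logarithmic potentials.

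Two difficulties separate these results from \eqref{eq:law}. The first is to control all the separated configurations with no exponential loss. The second is that counting is nonlinear. A small singular vector gives two measures with close Fourier coefficients, but some of their amplitudes are exponentially smaller than the others, so it does not give the right bound in terms of the minimal amplitude $m$.

\subsection{Contribution}

Our main result, Theorem~\ref{thm:main}, gives the distance between the two hypotheses up to a factor polynomial in $k$, with no cluster model and no limit taken. Theorem~\ref{thm:vand} does the same for Vandermonde matrices. For fixed $k$, Proposition~\ref{prop:exact} gives the exact constant as $\Delta\to0$. The statistical consequences are Theorem~\ref{thm:test} for counting and Theorem~\ref{thm:loc} for localization. The impossibility results use positive measures only, so positivity does not improve the limit.

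We overcome the first difficulty by solving a potential problem on one arc and transporting the solution to any union of arcs with an inner function. This transport preserves the total variation of the potential exactly. It rests on the mechanism behind the theorem of Stein and Weiss \cite{SW}, according to which the law of the conjugate function of an indicator depends only on the measure of the set. The one arc problem is a constrained equilibrium problem in the spirit of \cite{Rakhmanov}, and passing from potentials to polynomials is a standard technique \cite{Totik}. For the second difficulty, we write the difference of two spike trains as a sum of residues, as is done for the error of multipoint Pad\'e approximants \cite{GL}. We prove all that we need from these methods.

\subsection*{Outline}
Section~\ref{sec:formulation} sets the problem and states the main results. Sections~\ref{sec:potential} and~\ref{sec:residue} prove the lower and the upper bounds. Section~\ref{sec:SR} gives the applications. The remaining proofs and some elementary estimates are in the appendices.

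\section{Notations and problem formulation}\label{sec:formulation}

\subsection{Hypothesis testing problem}

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $|t|$ be the distance from $t\in\mathbb T$ to $0$, and set $N=2f+1$. As in \cite{ADM}, we observe
\[
y=\cF\nu^0+\sigma\zeta,\qquad \cF\nu:=\frac1{\sqrt N}\Big(\int_{\mathbb T}e^{-\imath lt}\dd\nu(t)\Big)_{|l|\le f},
\]
where $\sigma$ is known and the real and imaginary parts of the $\zeta_l$ are independent standard Gaussian variables. Let $\cM_k$ be the set of complex measures supported on at most $k$ points. Let $\cA_k(\Delta,m)$ be the set of measures $\sum_jw_j\delta_{t_j}$ with exactly $k$ atoms such that $|w_j|\ge m$ and $|t_i-t_j|\ge\Delta$ for $i\ne j$. We test
\[
\mathbb H_0:\ \text{``}\nu^0\in\cM_{k-1}\text{''}\qquad\text{against}\qquad\mathbb H_1:\ \text{``}\nu^0\in\cA_k(\Delta,m)\text{''},
\]
and we assume throughout that
\begin{equation}\label{ass}
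2\le k\le f\qquad\text{and}\qquad0<\Delta<2\pi/f.\tag{$\mathbf A$}
\end{equation}
The letter $C$ denotes an absolute constant that may change at each occurrence. Since $k\ge2$, constant factors can be absorbed in $k^C$. Vectors carry the Euclidean norm, matrices the operator norm, and polynomials the norm of $L^2(\mathrm dt/2\pi)$ on the unit circle. Singular values are denoted by $s_1\ge s_2\ge\cdots$.

For $x\in\mathbb C^N$, define the correlation process and the Toeplitz matrix
\[
Z_x(t):=\frac1{\sqrt N}\sum_{|l|\le f}x_le^{\imath lt},\qquad T[x]:=\frac1{\sqrt N}\,(x_{l-l'})_{0\le l,l'\le f}.
\]
Since $Z_x$ is the symbol of $T[x]$, it holds that
\begin{equation}\label{eq:norms}
\|T[x]\|\le\max_{\mathbb T}|Z_x|\le\|x\|.
\end{equation}
If $\nu=\sum_jw_j\delta_{t_j}$, then
\begin{equation}\label{eq:factor}
T[\cF\nu]=\frac1N\,V\,\mathrm{diag}(w_j)\,V^*,\qquad\text{where }V:=(e^{-\imath lt_j})_{0\le l\le f,\ j}.
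\end{equation}

\subsection{The distance between the hypotheses}

Set $r:=k-1$, $\varphi:=f\Delta/4$ and $\psi:=r\Delta/4$, so that $0<\psi<\varphi<\pi/2$. Pairing $f+\xi$ with $f-\xi$ in \eqref{eq:I} gives
\begin{equation}\label{eq:I2}
\cI=\int_0^r\log\frac{\cos(\xi\Delta/4)+\cos\varphi}{\cos(\xi\Delta/4)-\cos\varphi}\dd\xi>0 .
\end{equation}
Let $a:=r\Delta/2$ and let $\nu_\star:=\sum_{j=0}^r\delta_{-a+j\Delta}$ be the equispaced train, which belongs to $\cA_k(\Delta,1)$. The distance between the two hypotheses is $mD$, where
\[
D:=\inf\big\{\|\cF(\nu-\nu')\|\ ;\ \nu\in\cA_k(\Delta,1),\ \nu'\in\cM_{k-1}\big\}.
\]

\begin{theorem}\label{thm:main}
Under \eqref{ass}, it holds that
\[
k^{-C}e^{-\cI}\le D\le k^{C}e^{-\cI}.
\]
The upper bound is achieved with $\nu=\nu_\star$ and a positive measure $\nu'$.
\end{theorem}

\begin{theorem}\label{thm:vand}
Under \eqref{ass}, any $k$ nodes at mutual distances at least $\Delta$ satisfy $s_k(V)^2\ge k^{-C}Ne^{-\cI}$. The nodes of $\nu_\star$ satisfy $s_k(V)^2\le k^{C}Ne^{-\cI}$.
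\end{theorem}

For small $k$, the following result complements Theorem~\ref{thm:main}. It is proved in Appendix~\ref{app:exact}.

\begin{proposition}\label{prop:exact}
For fixed $2\le k\le f$,
\[
\lim_{\Delta\to0}\frac{D}{\Delta^{2r}}=\frac{(r!)^4}{\sqrt{(4r)!\,(4r+1)!}}\ \prod_{j=1}^{2r}\sqrt{N^2-j^2}.
\]
\end{proposition}

\section{All configurations at once, the potential approach}\label{sec:potential}

We look for a polynomial of degree less than $f$ that vanishes at $r$ prescribed nodes and is not too small at the remaining one. We first replace its zeros by a continuous density. The prescribed zeros are spread over arcs of length $\Delta$, and the free zeros are placed so as to flatten the potential.

Set $g(t):=\log|1-e^{\imath t}|$. The potential of a bounded real function $\rho$ on $\mathbb T$ is
\[
U_\rho(\theta):=\frac1{2\pi}\int_{\mathbb T}g(\theta-t)\rho(t)\dd t .
\]
Since $g(t)=-\sum_{j\ge1}\cos(jt)/j$, the function $U_\rho$ is absolutely continuous and $2U_\rho'$ is the conjugate function of $\rho$. Hence, if $\Psi$ is holomorphic in the unit disc with bounded real part and $\Psi(0)$ is real, then
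\begin{equation}\label{eq:conj}
\rho(\theta)=\mathrm{Re}\,\Psi(e^{\imath\theta})\quad\Longrightarrow\quad U_\rho'(\theta)=\tfrac12\,\mathrm{Im}\,\Psi(e^{\imath\theta})\quad\text{a.e.}
\end{equation}

\subsection{The one arc case}

Define
\[
\kappa:=\frac{\sin\psi}{\sin\varphi}\in(0,1),\qquad b:=2\arcsin\kappa\in(a,\pi),\qquad E:=\{\theta\in\mathbb T\ ;\ |\theta|\ge b\},
\]
and, with principal branches,
\[
\Psi(z):=\frac4\Delta\arctan\big(\Lambda(z)\tan\varphi\big),\qquad\Lambda(z):=\sqrt{1+\frac{4\kappa^2z}{(1-z)^2}}\,,\qquad|z|<1 .
\]

\begin{lemma}\label{lem:arc}
The function $\Psi$ is holomorphic with bounded real part, $\Psi(0)=f$, and $\Psi$ is continuous up to the circle except at $e^{\pm\imath a}$. Moreover:
\begin{itemize}
\item[$(a)$] on the circle, $\mathrm{Re}\,\Psi=\frac{2\pi}\Delta\mathbf 1_{[-a,a]}+h$, where $h$ is even, vanishes outside $E$, and $0\le h\le f$;
\item[$(b)$] the potential $U$ of $\mathrm{Re}\,\Psi$ is even, increasing on $[0,b]$, constant on $E$, and $U(\pi)-U(0)=\cI/2$.
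\end{itemize}
\end{lemma}

\begin{proof}
The Koebe function $z/(1-z)^2$ maps the disc onto the complement of $(-\infty,-1/4]$ and preserves the sign of the imaginary part. Hence $\Lambda$ is holomorphic with positive real part. The arctangent maps the right half-plane onto the strip $0<\mathrm{Re}<\pi/2$, and it extends continuously to the boundary, infinity included, except at $\pm\imath$. Also $\Psi(0)=4\varphi/\Delta=f$.

On the circle, $\Lambda^2=1-\kappa^2/\sin^2(\theta/2)$. For $\theta\in E$ we get $0\le\Lambda<1$, so that $\Psi$ is real and lies in $[0,f)$. For $\theta\in(0,b)$, write $\sin(\theta/2)=\kappa\sin\gamma$ with $\gamma\in(0,\pi/2)$. Then $\Lambda=\imath\cot\gamma$, and $\gamma<\varphi$ if and only if $\theta<a$. It follows that
\begin{equation}\label{eq:boundary}
\Psi(e^{\imath\theta})=\frac{2\pi}\Delta\mathbf 1_{\{\theta<a\}}+\frac{2\imath}\Delta\log\Big|\frac{\sin(\gamma+\varphi)}{\sin(\gamma-\varphi)}\Big| ,
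\end{equation}
and the logarithm is positive. Since $\Psi(\bar z)=\overline{\Psi(z)}$, all the claims follow from \eqref{eq:conj}, except for the value of $U(\pi)-U(0)$. This is the integral of $\frac12\mathrm{Im}\,\Psi$ over $(0,b)$, which is computed in Appendix~\ref{app:integral}.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{lem:transfer}
Let $A\subset\mathbb T$ be a finite union of arcs of total length $r\Delta$. There exists a function $h_A$ with $0\le h_A\le f$ and mean $f-r$ such that the potential $U_A$ of $\frac{2\pi}\Delta\mathbf 1_A+h_A$ has total variation $\cI$ on $\mathbb T$. In particular,
\[
\max U_A-\min U_A\le\cI/2 .
\]
\end{lemma}

\begin{proof}
Consider
\[
\Phi_A(z):=\frac1{2\pi}\int_A\frac{e^{\imath t}+z}{e^{\imath t}-z}\dd t .
\]
This function maps the disc into the strip $0<\mathrm{Re}<1$, with $\Phi_A(0)=a/\pi$. It extends continuously to the circle away from the endpoints of $A$, and its real part there is $\mathbf 1_A$. For the arc $[-a,a]$ it equals
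\[
\Phi_\star(z)=\frac a\pi+\frac1{\imath\pi}\log\frac{1-ze^{-\imath a}}{1-ze^{\imath a}},
\]
which is a conformal map onto the strip. Set $B:=\Phi_\star^{-1}\circ\Phi_A$. Then $B$ maps the disc into itself and $B(0)=0$. Except at finitely many points, $|B(e^{\imath\theta})|=1$, and $B(e^{\imath\theta})$ lies on the arc $[-a,a]$ if and only if $\theta\in A$. The mean of $B^j$ on the circle is $B(0)^j=0$ for all $j\ge1$, so $B$ preserves the Lebesgue measure of the circle.

The function $\Psi\circ B$ has bounded real part and equals $f$ at the origin. Its real part on the circle is $\frac{2\pi}\Delta\mathbf 1_A+h_A$ with $h_A:=h\circ B$. Thus $0\le h_A\le f$, and $h_A$ has mean $f-r$. By \eqref{eq:conj}, the invariance of the measure and Lemma~\ref{lem:arc}$(b)$,
\[
\int_{\mathbb T}|U_A'|=\frac12\int_{\mathbb T}|\mathrm{Im}\,\Psi\circ B|=\frac12\int_{\mathbb T}|\mathrm{Im}\,\Psi|=\int_{\mathbb T}|U'|=\cI .
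\]
The oscillation of a periodic function is at most half of its total variation.
\end{proof}

\subsection{Back to polynomials}

\begin{proposition}\label{prop:dual}
Let $t_0,\dots,t_r$ be at mutual distances at least $\Delta$ and set $z_j:=e^{\imath t_j}$. There exist polynomials $P_0,\dots,P_r$ of degree at most $f-1$ such that $P_j(z_i)=\mathbf 1_{\{i=j\}}$ and
\[
\|P_j\|^2\le k^Ce^{\cI}/f,\qquad\|(z-z_j)P_j\|^2\le k^Ce^{\cI}/f^3 .
\]
\end{proposition}

\begin{proof}
We build $P_0$, assuming that $t_0=0$. Fix $\theta\in(0,2\pi)$ and set $X:=k+f|\theta|$. For $t\in(0,2\pi)$, let
\[
\ell(t):=\log\Big|\frac{e^{\imath\theta}-e^{\imath t}}{1-e^{\imath t}}\Big|=\log\Big(\sin\frac\theta2\ \Big|\cot\frac t2-\cot\frac\theta2\Big|\Big).
\]
This function decreases on $(0,\theta)$ and increases on $(\theta,2\pi)$. Let $A$ be the union of the arcs of length $\Delta$ centered at $t_1,\dots,t_r$, which do not overlap, and let $\mathrm d\tau:=h_A\dd t/2\pi$. Lemma~\ref{lem:sums}$(a)$ of the appendix and Lemma~\ref{lem:transfer} give
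\begin{equation}\label{eq:smear}
\sum_{i=1}^r\ell(t_i)+\int\ell\dd\tau\le C+U_A(\theta)-U_A(0)\le C+\cI/2 .
\end{equation}

The measure $\tau$ has integer mass $L:=f-r\ge1$. Choose $0=q_0<q_1<\dots<q_L=2\pi$ such that each cell $J_i:=[q_{i-1},q_i]$ has $\tau$-mass one. Since $f\dd t/2\pi-\tau$ is a positive measure of mass $r$, each cell has length at most $2\pi k/f$. Since $\tau$ has density at most $f/2\pi$, each cell $J$ satisfies
\begin{equation}\label{eq:cell}
-\int_J\log|e^{\imath\theta}-e^{\imath t}|\dd\tau(t)\le\log(Cf).
\end{equation}
This has two consequences.
\begin{itemize}
\item If $J$ contains $\theta$, or is among the first three or the last three cells, then $|1-e^{\imath t}|\le CX/f$ on $J$. Hence $-\int_J\ell\dd\tau\le\log(CX)$.
\item If $J$ is among the first two or the last two cells, then $-\int_J\ell\dd\tau\le\log(Ck^2/X)$. For $f|\theta|\le8\pi k$, this is the previous bound. Otherwise $|t|\le4\pi k/f\le|\theta|/2$ on $J$, so that $e^{-\ell}\le Ck/(f|\theta|)$ there.
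\end{itemize}

Let $P_0$ be the polynomial with $P_0(1)=1$ whose roots are $z_1,\dots,z_r$ and the points $e^{\imath q_i}$ for $3\le i\le L-3$. It does not depend on $\theta$ and its degree is at most $f-1$.

Assume first that $L\ge6$. By monotonicity, $\ell(q_i)\le\int_{J_i}\ell\dd\tau$ if $q_i\le\theta$, and $\ell(q_i)\le\int_{J_{i+1}}\ell\dd\tau$ if $q_i>\theta$. These inequalities use $L-5$ distinct cells. The unused cells are $J_1,J_2,J_{L-1},J_L$ and one more, which is $J_3$, $J_{L-2}$ or a cell containing $\theta$. With \eqref{eq:smear}, we obtain
\begin{equation}\label{eq:decay}
|P_0(e^{\imath\theta})|\le C\,k^8\,(k+f|\theta|)^{-3}\,e^{\cI/2}.
\end{equation}
If $L\le5$, then $f\le k+4$, and \eqref{eq:smear} and \eqref{eq:cell} give $|P_0(e^{\imath\theta})|\le Ck^5e^{\cI/2}$. So \eqref{eq:decay} holds in this case too. Both norm bounds follow from \eqref{eq:decay} by integration.
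\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:vand}]
The matrix whose rows are the conjugated coefficients of the $P_j$ is a left inverse of $V$. Hence $s_k(V)^{-2}\le\sum_j\|P_j\|^2\le k^Ce^{\cI}/N$. By \eqref{eq:factor},
\begin{equation}\label{eq:sk}
\forall\nu\in\cA_k(\Delta,m),\qquad s_k(T[\cF\nu])\ge\frac mN\,s_k(V)^2\ge k^{-C}m\,e^{-\cI}.
\end{equation}
If $\nu'\in\cM_{k-1}$, then $T[\cF\nu']$ has rank less than $k$, and \eqref{eq:norms} gives $\|\cF(\nu-\nu')\|\ge s_k(T[\cF\nu])$.
\end{proof}

\section{The residue method: a least favourable pair}\label{sec:residue}

In this section, $t_j=-a+j\Delta$ for $0\le j\le r$. Since $\psi<\pi r/(2f)$, we have
\begin{equation}\label{eq:cospsi}
\cos\psi\ge1-r/f\ge1/k .
\end{equation}
If $\cos\varphi<k^{-2}$, the integrand of \eqref{eq:I2} is at most $4/k$, so $\cI\le4$. The upper bound of Theorem~\ref{thm:main} is then obtained by deleting one atom of $\nu_\star$. We therefore assume that $\cos\varphi\ge k^{-2}$. The concavity of the sine gives $a/b\le\sin(a/2)/\sin(b/2)=\sin\varphi$, whence
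\begin{equation}\label{eq:gap}
b-a\ge k^{-C}b .
\end{equation}

\subsection{An analytic weight}

Let $\mathcal D$ be the cylinder $\mathbb C/2\pi\mathbb Z$ with the arc $E$ removed.

\begin{lemma}\label{lem:weight}
There exists a holomorphic function $\Omega$ on $\mathcal D$ with the following properties.
\begin{itemize}
\item[$(a)$] It is nonnegative on $(-b,b)$, its only zeros are double zeros at the $t_j$, and $|\Omega(\theta)|e^{-(f+1)|\mathrm{Im}\,\theta|}$ has a positive limit as $|\mathrm{Im}\,\theta|\to\infty$.
\item[$(b)$] Its modulus extends continuously to $E$, where $|\Omega(\theta)|\ge k^{-C}|\theta|^2$.
\item[$(c)$] It satisfies $\min_j\Omega''(t_j)\le k^Ce^{-\cI}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathrm d\tau:=h\dd t/2\pi$, a measure on $E$ of integer mass $L=f-r$. With $z=e^{\imath\theta}$, the function $G:=z^{-L}\exp\big(2\int\log(z-e^{\imath t})\dd\tau(t)\big)$ is single-valued, holomorphic and zero-free on $\mathcal D$. It satisfies
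\[
\log|G(\theta)|=2\int\log\Big|2\sin\frac{\theta-t}2\Big|\dd\tau(t).
\]
The right-hand side is continuous on the whole cylinder because $h$ is bounded. It is invariant under $\theta\mapsto\bar\theta$, so the argument of $G$ is constant on $(-b,b)$. We multiply $G$ by a unimodular constant to make it positive there, and we set
\[
\Omega(\theta):=e^{-2U(\pi)}\,G(\theta)\prod_{j=0}^r4\sin^2\frac{\theta-t_j}2 .
\]
Claim $(a)$ holds since $L+k=f+1$.

For $\theta\in E$, we have $U(\theta)=U(\pi)$, so that
\[
\frac12\log|\Omega(\theta)|=\sum_{j=0}^rg(\theta-t_j)-\frac1\Delta\int_{-a}^ag(\theta-t)\dd t .
\]
By \eqref{eq:gap}, $\log(k^{-C}|\theta|)\le g(\theta-t)\le\log(2|\theta|)$ for $|t|\le a$. Claim $(b)$ follows from Lemma~\ref{lem:sums}$(b)$.

Finally, let $t_i$ be a node closest to $0$. The function $\log G$ is even and concave on $(-b,b)$, so $G(t_i)\le G(0)$. Therefore
\[
\frac12\log\frac{\Omega''(t_i)}2\le U(0)-U(\pi)+\sum_{j\ne i}g(t_j-t_i)-\frac1\Delta\int_{-a}^ag(t)\dd t .
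\]
By Lemma~\ref{lem:arc}$(b)$ and Lemma~\ref{lem:sums}$(c)$, this is at most $-\cI/2+C\log k$.
\end{proof}

\subsection{Removing one spike}

We use the variable $x=\tan(\theta/2)$ and set $x_j:=\tan(t_j/2)$ and $x_b:=\tan(b/2)$. The arc $E$ becomes the slit $\Sigma:=\{x\in\mathbb R\ ;\ |x|\ge x_b\}\cup\{\infty\}$, and the two ends of the cylinder become $\pm\imath$. Define
\[
d_j:=\frac{1+x_j^2}{\Omega''(t_j)}>0,\qquad d:=\max_jd_j .
\]
By Lemma~\ref{lem:weight}$(c)$, we have $d\ge k^{-C}e^{\cI}$.

\begin{lemma}\label{lem:residue}
Let $H$ be meromorphic off $\Sigma$ and real on $(-x_b,x_b)$. Assume that
\begin{itemize}
\item its poles are the $x_j$, and they are simple with residues $d_j$;
\item its zeros are $n$ points of $(-x_b,x_b)$, at which $H'<0$;
\item $|H|$ extends continuously to $\Sigma$ and is positive there, except possibly for square root zeros at $\pm x_b$.
\end{itemize}
Then there exists a positive measure $\nu'\in\cM_n$, carried by the zeros of $H(\tan(\theta/2))$, such that
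\[
\|\cF(\nu_\star-\nu')\|\le k^C\int_\Sigma\frac{\mathrm dx}{x^2|H(x)|}.
\]
\end{lemma}

\begin{proof}
Consider $W(\theta):=1/\big(\Omega(\theta)H(\tan(\theta/2))\big)$ on $\mathcal D$. Near $t_j$, we have
\[
\Omega(\theta)\sim\tfrac12\Omega''(t_j)(\theta-t_j)^2,\qquad x-x_j\sim\tfrac12(1+x_j^2)(\theta-t_j),
\]
so $W$ has a simple pole with residue $1$. Its other poles come from the zeros of $H$. They are simple, with negative residues. Let $\nu'$ put at each of them the opposite of its residue.

For $|l|\le f$, Lemma~\ref{lem:weight}$(a)$ and $H(\pm\imath)\ne0$ show that $e^{-\imath l\theta}W(\theta)$ tends to zero at both ends of the cylinder. The sum of its residues is thus given by a contour integral around $E$. We shrink this contour onto the two sides of $E$, the singularities at $\pm b$ being integrable, and we get
\[
\Big|\int e^{-\imath lt}\dd(\nu_\star-\nu')(t)\Big|\le\frac1\pi\int_E|W(\theta)|\dd\theta .
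\]
We conclude with Lemma~\ref{lem:weight}$(b)$ and $\mathrm d\theta/|\theta|^2\le\mathrm d\theta/(4\sin^2(\theta/2))=\mathrm dx/(2x^2)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:vand}]
Take
\[
H(x):=\sqrt{x_b^2-x^2}\ \sum_{j=0}^r\frac{d_j}{\sqrt{x_b^2-x_j^2}}\ \frac1{x-x_j}.
\]
The sum has a numerator of degree $r$, and it decreases from $+\infty$ to $-\infty$ between consecutive poles. So $H$ has exactly $r=k-1$ zeros, and $H'<0$ at each of them. On $\Sigma$, all the terms of the sum have the same sign, whence
\[
|H(x)|\ge\frac{d\sqrt{x^2-x_b^2}}{2x_b|x|}\qquad\text{and}\qquad\int_\Sigma\frac{\mathrm dx}{x^2|H(x)|}\le\frac{2\pi}d .
\]
Lemma~\ref{lem:residue} gives a positive $\nu'\in\cM_{k-1}$ with $\|\cF(\nu_\star-\nu')\|\le k^Ce^{-\cI}$, which completes the proof of Theorem~\ref{thm:main}. For Theorem~\ref{thm:vand}, \eqref{eq:norms} and \eqref{eq:factor} give $s_k(V)^2/N=s_k(T[\cF\nu_\star])\le\|\cF(\nu_\star-\nu')\|$.
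\end{proof}

\section{Applications to Super-Resolution}\label{sec:SR}

\subsection{Counting the spikes}

Thresholding singular values is a classical way to count spikes, see \cite{LZ} for an analysis under bounded noise. We calibrate it with the Rice formula. The real and imaginary parts of $Z_\zeta$ are independent stationary Gaussian processes, with unit variance and second spectral moment $f(f+1)/3$. By Rice's formula for the envelope \cite{Rice}, the expected number of upcrossings of a level $u>0$ by $|Z_\zeta|$ on $\mathbb T$ is $\sqrt{2\pi f(f+1)/3}\,ue^{-u^2/2}$. Hence
\begin{equation}\label{eq:rice}
\mathbb P\Big\{\max_{\mathbb T}|Z_\zeta|\ge u\Big\}\le\overline R(u):=\Big(1+u\sqrt{2\pi f(f+1)/3}\Big)e^{-u^2/2}.
\end{equation}
For $\alpha\in(0,1)$, the set $\{u\ge0\ ;\ \overline R(u)\le\alpha\}$ is a half-line $[u_\alpha,\infty)$, with $u_\alpha\le C\sqrt{\log(N/\alpha)}$. Define the $p$-value
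\[
S_k:=\min\big\{1,\ \overline R\big(s_k(T[y])/\sigma\big)\big\}.
\]
It requires one singular value decomposition and no knowledge of $\Delta$ or $m$.

\begin{theorem}\label{thm:test}
Assume \eqref{ass} and let $\alpha\in(0,1)$.
\begin{itemize}
\item[$(a)$] Under $\mathbb H_0$, it holds that $\mathbb P\{S_k\le\alpha\}\le\alpha$.
\item[$(b)$] If $m/\sigma\ge k^Cu_\alpha e^{\cI}$, then $\mathbb P\{S_k\le\alpha\}\ge1-\alpha$ under $\mathbb H_1$.
\item[$(c)$] If $m/\sigma\le k^{-C}e^{\cI}$, then the maximal type I and type II errors of any test add up to at least $4/5$. This remains true when both hypotheses are restricted to positive measures.
\end{itemize}
\end{theorem}

\begin{proof}
By Weyl's inequality, \eqref{eq:norms} and \eqref{eq:rice}, with probability at least $1-\alpha$,
\[
\big|s_k(T[y])-s_k(T[\cF\nu^0])\big|<\sigma u_\alpha .
\]
Under $\mathbb H_0$ the second singular value in this difference is zero, which gives $(a)$. In case $(b)$ it is at least $2\sigma u_\alpha$ by \eqref{eq:sk}. In case $(c)$, the pair of Theorem~\ref{thm:main} satisfies $\|\cF(m\nu_\star-m\nu')\|\le\sigma/2$. The total variation distance between the two laws of $y$ is then at most $1/(2\sqrt{2\pi})<1/5$.
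\end{proof}

\begin{corollary}\label{cor:limit}
Let $\alpha\le1/3$, $2\le k\le f^{2/3}$ and $m/\sigma\ge k^Cu_\alpha$. Let $\Delta^\star$ be the infimum of the separations for which some test of $\mathbb H_0$ against $\mathbb H_1$ has both errors at most $\alpha$. Then
\[
\Delta^\star=\frac8f\,\arctan\Big[\Big(\frac\sigma m\Big)^{\frac1{2k-2}}\Big]\,e^{\eta},\qquad\text{with }|\eta|\le C\,\frac{\log k+\log u_\alpha}k .
\]
\end{corollary}

\begin{proof}
We have $r\le f/2$. On $[f/2,3f/2]$, the second derivative of $\xi\mapsto\log\cot(\xi\Delta/8)$ is bounded in modulus by $C/f^2$. Hence
\[
\big|\cI-2r\log\cot(f\Delta/8)\big|\le Cr^3/f^2\le C .
\]
Set $v:=(\sigma/m)^{1/(2r)}$ and $K:=(k^Cu_\alpha)^{1/(2r)}\ge1$. The assumption on $m/\sigma$, with a larger constant, ensures that $Kv<1$. Theorem~\ref{thm:test} then gives $v/K\le\tan(f\Delta^\star/8)\le Kv$. We conclude by concavity of the arctangent.
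\end{proof}

\subsection{Locating the spikes}

Locating the spikes to precision $\varepsilon$ costs an additional factor $1/(f\varepsilon)$. The proof is in Appendix~\ref{app:loc}.

\begin{theorem}\label{thm:loc}
There exists an absolute constant $C_0$ such that the following holds under \eqref{ass}, for all $0<\varepsilon\le k^{-C_0}\Delta$.
\begin{itemize}
\item[$(a)$] If $\nu\in\cA_k(\Delta,m)$, $\nu'\in\cM_k$ and $\|T[\cF(\nu-\nu')]\|\le k^{-C_0}mf\varepsilon\,e^{-\cI}$, then $\nu'$ has exactly one atom within $\varepsilon$ of each atom of $\nu$.
\item[$(b)$] There exists a positive $\nu'\in\cM_k$ with $\|\cF(\nu_\star-\nu')\|\le k^{C_0}f\varepsilon\,e^{-\cI}$ that has no atom within $\varepsilon$ of some atom of $\nu_\star$.
\end{itemize}
\end{theorem}

By \eqref{eq:rice}, the set $\{\nu\in\cM_k\ ;\ \|T[y-\cF\nu]\|\le\sigma u_\alpha\}$ is a confidence set of level $1-\alpha$ over $\cM_k$. Assume $\mathbb H_1$ and $m/\sigma\ge2k^{C_0}u_\alpha e^{\cI}/(f\varepsilon)$. By $(a)$, whenever this set contains $\nu^0$, all its elements locate every spike within $\varepsilon$. Conversely, assume that $m/\sigma\le k^{-C_0}e^{\cI}/(2f\varepsilon)$ and $\nu^0=m\nu_\star$. By $(b)$ and the total variation bound above, any confidence set of level $1-\alpha$ over $\cM_k$ contains $m\nu'$ with probability at least $4/5-\alpha$, and this measure misses a spike by more than $\varepsilon$.

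\subsection{Fourier submatrices and Tur\'an's inequality}

\begin{corollary}\label{cor:fourier}
$(a)$ Let $2\le q<p\le M$. The condition number of a contiguous $p\times q$ submatrix of the $M\times M$ discrete Fourier matrix is
\[
\exp\Big(\frac12\int_{p-q}^{p+q-2}\log\cot\frac{\pi\xi}{4M}\dd\xi+O(\log M)\Big).
\]
This expression is also an upper bound for $p$ consecutive rows and any $q$ columns.

$(b)$ Let $k\ge2$, let $\omega_1,\dots,\omega_k$ be real numbers at mutual distances at least $1$, and let $0<\lambda<2\pi$. For all $w\in\mathbb C^k$,
\[
\sum_j|w_j|^2\le k^C\Big(\cot\frac\lambda8\Big)^{2k-2}\ \frac1\lambda\int_0^\lambda\Big|\sum_jw_je^{\imath\omega_jt}\Big|^2\dd t .
\]
For $\omega_j=j$, this is optimal up to a factor $k^C$.
\end{corollary}

\begin{proof}
For $(a)$, apply Theorem~\ref{thm:vand} with $f=p-1$, $k=q$ and $\Delta=2\pi/M$, and note that $1\le s_1(V)\le\sqrt M$. For $(b)$, apply it to the nodes $t_j=-\lambda\omega_j/f$ with $\Delta=\lambda/f$, and let $f\to\infty$. The matrix $V^*V/(f+1)$ converges to the Gram matrix of the exponentials in $L^2([0,\lambda],\mathrm dt/\lambda)$, and $\cI$ converges to $(2k-2)\log\cot(\lambda/8)$.
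\end{proof}

Claim $(a)$ gives, for rectangular shapes, the rate that was bounded from below and measured numerically in \cite{Barnett}. Claim $(b)$ gives the sharp exponential rate in Tur\'an's inequality on an interval for separated frequencies. The classical form of this inequality has $C/\lambda$ in place of $\cot(\lambda/8)$, see \cite{Nazarov}.

\subsection*{Discussion}

We have not optimized the powers of $k$, so Corollary~\ref{cor:limit} is sharp to first order only when $k$ is large compared with $\log\log N$. For fixed $k$, the precise information on $D$ is Proposition~\ref{prop:exact}. The factor $u_\alpha$ between Claims $(b)$ and $(c)$ of Theorem~\ref{thm:test} comes from bounding the noise on the whole torus, and we do not claim that it is needed in full. Unlike the tests of \cite{ADM} for the global null, the test $S_k$ is conservative. The confidence set built from Theorem~\ref{thm:loc} identifies the statistical limit, and we give no algorithm to compute it.

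\appendix

\section{Proofs}

\subsection{End of the proof of Lemma~\ref{lem:arc}}\label{app:integral}

Fix $\varphi$ and set $\chi(\gamma):=\log|\sin(\gamma+\varphi)/\sin(\gamma-\varphi)|$. By \eqref{eq:conj}, \eqref{eq:boundary} and $\theta=2\arcsin(\kappa\sin\gamma)$,
\[
\Delta\big(U(\pi)-U(0)\big)=Y(\kappa):=2\int_0^{\pi/2}\chi(\gamma)\,\partial_\gamma\arcsin(\kappa\sin\gamma)\dd\gamma .
\]
We regard $\kappa\in[0,1)$ as a variable, with $\sin\psi=\kappa\sin\varphi$. Note that $Y(0)=0$, that $\chi(0)=\chi(\pi/2)=0$, and that $\chi'(\gamma)=-\sin2\varphi/(\cos^2\varphi-\cos^2\gamma)$. We differentiate in $\kappa$ and integrate by parts outside a symmetric neighborhood of $\gamma=\varphi$. The boundary terms cancel in the limit, and we get
\[
Y'(\kappa)=2\sin2\varphi\ \ \mathrm{p.v.}\!\int_0^{\pi/2}\frac{\sin\gamma\dd\gamma}{(\cos^2\varphi-\cos^2\gamma)\sqrt{1-\kappa^2\sin^2\gamma}} .
\]
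The substitution $u=\cos\gamma/\sqrt{1-\kappa^2\sin^2\gamma}$ gives
\[
Y'(\kappa)=2\sin2\varphi\ \ \mathrm{p.v.}\!\int_0^1\frac{\mathrm du}{\cos^2\varphi-u^2\cos^2\psi}=\frac{2\sin\varphi}{\cos\psi}\,\log\frac{\cos\psi+\cos\varphi}{\cos\psi-\cos\varphi}.
\]
Since $\mathrm d\kappa/\mathrm d\psi=\cos\psi/\sin\varphi$, we obtain
\[
Y(\kappa)=2\int_0^\psi\log\frac{\cos v+\cos\varphi}{\cos v-\cos\varphi}\dd v ,
\]
which equals $\Delta\cI/2$ by \eqref{eq:I2}.\qed

\subsection{Proof of Theorem~\ref{thm:loc}}\label{app:loc}

The constants $C$ below do not depend on $C_0$, which is chosen large at the end.

$(a)$ Write $\nu=\sum_jw_j\delta_{t_j}$ and $z_j=e^{\imath t_j}$. Since $f\varepsilon\le2\pi$, \eqref{eq:sk} shows that $\nu'$ has exactly $k$ atoms. Let $p$ and $q$ be the monic polynomials of degree $k$ whose roots are the atoms of $\nu$ and of $\nu'$ on the unit circle. Write
\[
\frac{q(z)}{p(z)}=1+\sum_j\frac{c_j}{z-z_j},
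\]
and let $i$ maximize $|c_j|$. With $P_i$ from Proposition~\ref{prop:dual}, the polynomial $F:=(z-z_i)P_i$ is divisible by $p$. Thus $Q:=Fq/p$ is a polynomial of degree at most $f$. It vanishes at the atoms of $\nu'$, and $Q(z_i)=c_i$. Consequently,
\[
|w_ic_i|=\Big|\int Q\,\overline{P_i}\dd(\nu-\nu')\Big|\le N\,\|T[\cF(\nu-\nu')]\|\,\|Q\|\,\|P_i\| .
\]
Each coefficient of $F/(z-z_j)$ is bounded by the sum of the moduli of the coefficients of $F$. Hence $\|F/(z-z_j)\|\le(f+1)\|F\|$, and $\|Q\|\le(1+2kf|c_i|)\|F\|$. Proposition~\ref{prop:dual} and the assumption now give
\[
|c_i|\le k^{C-C_0}\varepsilon\,(1+2kf|c_i|).
\]
For $C_0$ large, this implies $k|c_i|<\varepsilon/2$. The discs $|z-z_j|\le\varepsilon/2$ are disjoint, and $|q/p-1|<1$ on their boundaries. By Rouch\'e's theorem, each of them contains exactly one root of $q$, which proves the claim.

\medskip
$(b)$ If $\cos\varphi<k^{-2}$, then $\cI\le4$ and it suffices to move one atom of $\nu_\star$ by $2\varepsilon$. Otherwise, we use the notation of Section~\ref{sec:residue}. Set $\varepsilon':=2k^2\varepsilon$. By \eqref{eq:gap} and $b>\Delta/2$, we have $\varepsilon'\le\min(\Delta,b-a)/(16k)$ for $C_0$ large. Take
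\[
H(x):=\frac d{2\varepsilon'}+\sum_{j=0}^r\frac{d_j}{x-x_j}.
\]
On $\Sigma$ we have $|x-x_j|\ge(b-a)/2$, so $H\ge d/(4\varepsilon')$ there. Thus $H$ has one zero in $(-x_b,x_0)$, one between any two consecutive poles, and no other. By concavity of the sine, $x_b\ge\kappa\ge\psi/\varphi\ge1/f$. Lemma~\ref{lem:residue} gives a positive $\nu'\in\cM_k$ with
\[
\|\cF(\nu_\star-\nu')\|\le\frac{k^C\varepsilon'}{d\,x_b}\le k^Cf\varepsilon\,e^{-\cI}.
\]
Let $i$ be such that $d_i=d$. If $|x-x_i|\le\varepsilon'$, then $|x-x_j|\ge\Delta/4$ for $j\ne i$, and
\[
|H(x)|\ge\frac d{\varepsilon'}-\frac d{2\varepsilon'}-\frac{4kd}\Delta>0 .
\]
By \eqref{eq:cospsi}, $|x_i|\le\tan\psi\le k$, so $\mathrm dx/\mathrm d\theta=(1+x^2)/2\le2k^2$ on this interval. It therefore contains the image of $[t_i-\varepsilon,t_i+\varepsilon]$, and $\nu'$ has no atom there.\qed

\subsection{Proof of Proposition~\ref{prop:exact}}\label{app:exact}

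Here the implied constants may depend on $k$ and $f$. Let $\Pi$ be the monic orthogonal polynomial of degree $2r$ for the uniform law on $\{-f,\dots,f\}$. It is even, and its norm is classical \cite[Section~2.8]{Szego}:
\[
\beta^2:=\frac1N\sum_{|l|\le f}\frac{\Pi(l)^2}{((2r)!)^2}=\frac{((2r)!)^2}{(4r)!\,(4r+1)!}\prod_{j=1}^{2r}(N^2-j^2).
\]
Set $\Gamma:=\sum_{j=0}^r(j!\,(r-j)!)^{-2}=(2r)!/(r!)^4$. We have to prove that $D\sim\beta\Delta^{2r}/\Gamma$.

\medskip
\emph{Upper bound.} Solving a triangular system, choose a real polynomial $R$ with $R(0)=1$ such that, for every $l$, the coefficient of $\theta^{2r}$ in $e^{-\imath l\theta}R(\theta)$ is $(-1)^r\Pi(l)/(2r)!$. For the nodes $t_j$ of $\nu_\star$, set
\[
p(\theta):=\prod_j(\theta-t_j),\qquad H(\theta):=\sum_j\frac{R(t_j)}{p'(t_j)^2(\theta-t_j)}.
\]
For small $\Delta$, $R$ is positive on $[-a,a]$. As in Lemma~\ref{lem:residue}, the function $R/(p^2H)$ has residue $1$ at each $t_j$ and negative residues at the $r$ zeros of $H$, which define $\nu'\in\cM_{k-1}$. On a fixed circle around $0$, we have $p^2H\sim\Gamma\Delta^{-2r}\theta^{2r+1}$ uniformly. The residue theorem gives
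\[
\int e^{-\imath lt}\dd(\nu_\star-\nu')(t)=\frac{\Delta^{2r}}\Gamma\Big(\frac{(-1)^r\Pi(l)}{(2r)!}+o(1)\Big),
\]
and the upper bound follows.

\medskip
\emph{Lower bound.} Define
\[
F(\theta):=\frac{(-1)^r}{N\beta^2(2r)!}\sum_{|l|\le f}\Pi(l)e^{\imath l\theta}.
\]
By orthogonality, $F(\theta)=\theta^{2r}+O(\theta^{2r+1})$ and $\sqrt N\|F\|=1/\beta$. Hence $F(\theta)=(2\sin(\theta/2))^{2r}G(\theta)$, where $G$ is a trigonometric polynomial of degree at most $f-r$ and $G(0)=1$.

Consider $\nu\in\cA_k(\Delta,1)$ and $\nu'\in\cM_{k-1}$ with $\delta:=\|\cF(\nu-\nu')\|=O(\Delta^{2r})$. Denote their nodes by $t_0,\dots,t_r$ and $t_1',\dots,t_r'$, adding arbitrary nodes to the second list if needed. Let $p$ and $q$ now be the monic polynomials with roots $z_j=e^{\imath t_j}$ and $e^{\imath t_i'}$. Integrating
\[
F_j(\theta):=G(\theta-t_j)\prod_{i\ne j}2\sin\frac{\theta-t_i}2\ \prod_{i=1}^r2\sin\frac{\theta-t_i'}2
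\]
against $\nu-\nu'$ gives $|p'(z_j)q(z_j)|\le\sqrt N\|F_j\|\delta$. The numbers $c_j:=q(z_j)/p'(z_j)$ add up to $1$, so
\begin{equation}\label{eq:exactlow}
1\le\sum_j|c_j|\le\delta\,\sqrt N\max_j\|F_j\|\ \sum_j|p'(z_j)|^{-2}.
\end{equation}
The norms $\|F_j\|$ are bounded. By \eqref{eq:exactlow}, $|p'(z_j)|=O(\Delta^r)$ for some $j$. By the separation, all the nodes of $\nu$ then lie in an arc of length $O(\Delta)$, which we translate to the origin. The separation and \eqref{eq:exactlow} also show that the $c_j$ are bounded. Hence $q=\sum_jc_j\,p/(z-z_j)$ tends to $(z-1)^r$, and the nodes $t_i'$ tend to $0$. It follows that $\sqrt N\|F_j\|\to1/\beta$.

Ordering the nodes, we have $|p'(z_j)|\ge(1-o(1))\,j!\,(r-j)!\,\Delta^r$. So \eqref{eq:exactlow} yields $\delta\ge(1-o(1))\beta\Delta^{2r}/\Gamma$.\qed

\section{Auxiliary results}

The function $g(t)=\log|2\sin(t/2)|$ is concave on $(0,2\pi)$ and increasing on $(0,\pi]$. It satisfies $\log(2|t|/\pi)\le g(t)\le\log|t|$ and $|g''(t)|\le C/|t|^2$.

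\begin{lemma}\label{lem:sums}
$(a)$ Let $0,t_1,\dots,t_r$ be at mutual distances at least $\Delta$, let $A$ be the union of the arcs of length $\Delta$ centered at $t_1,\dots,t_r$, and let $\ell(t)=g(t-\theta)-g(t)$. Then
\[
\sum_{i=1}^r\ell(t_i)\le\frac1\Delta\int_A\ell(t)\dd t+C .
\]
$(b)$ Let $t_j=-a+j\Delta$ for $0\le j\le r$. If $F$ is continuous and concave on $[-a,a]$, then
\[
\sum_{j=0}^rF(t_j)-\frac1\Delta\int_{-a}^aF(t)\dd t\ge F(-a)+F(a)-\max F .
\]
$(c)$ With the nodes of $(b)$, if $t_i$ is closest to $0$, then
\[
\sum_{j\ne i}g(t_j-t_i)-\frac1\Delta\int_{-a}^ag(t)\dd t\le C\log k .
\]
\end{lemma}

\begin{proof}
$(a)$ Let $e(t)$ be $g(t)$ minus the average of $g$ on $[t-\Delta/2,t+\Delta/2]$. For $|t|\ge\Delta$, concavity and the bound on $g''$ give $0\le e(t)\le C\Delta^2/|t|^2$. For $|t|<\Delta$, we have $e(t)\le C$, since the average is at least $\log\Delta-C$. By the separation, $\sum_ie(t_i-\theta)-\sum_ie(t_i)\le C$, which is the claim.

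$(b)$ Pick a cell $[t_{j-1},t_j]$ containing a maximum point of $F$. On each other cell, $F$ is at most its value at the endpoint nearest to that cell. These endpoints are $t_1,\dots,t_{r-1}$, so $\Delta^{-1}\int_{-a}^aF\le\max F+\sum_{j=1}^{r-1}F(t_j)$.

$(c)$ The sum has $r$ terms and $2a/\Delta=r$, so we may replace $g$ by $\tilde g:=g-\log\Delta$. On each side of $t_i$, the sum is $\sum_{j=1}^n\tilde g(j\Delta)$ with $|n-r/2|\le1/2$. Since $k\Delta/2<\pi$, the function $\tilde g$ increases on $(0,k\Delta/2]$. Moreover $|\tilde g|\le C\log k$ on $[\Delta/2,k\Delta/2]$, and $\int_0^\Delta|\tilde g|\le C\Delta$. Each of the two sums therefore differs from $\Delta^{-1}\int_0^a\tilde g$ by at most $C\log k$.
\end{proof}

\end{document}
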